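\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nolistsep,noitemsep}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Orb}{\mathfrak{O}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{A uniform approach to spherical birational sheets}
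\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex connected reductive algebraic group whose derived subgroup is simply-connected. Ambrosio and Costantini proved that two spherical conjugacy classes of $G$ have isomorphic $G$-modules of regular functions exactly when their birational sheets differ by a central translation. Their argument classifies these sheets type by type and compares tables of weight monoids. We give a short proof which uses no classification. Losev's conjecture for spherical adjoint orbits follows.
\end{abstract}

MSC-class: 20G20 (Primary) 14M27 (Secondary)

\section{Introduction}

Let $G$ be a complex connected reductive algebraic group, acting on itself by conjugation and on its Lie algebra $\lieg$ by the adjoint action. The orbits of a given dimension form a locally closed subset, whose irreducible components are called sheets. Borho and Kraft \cite{BK79} observed that the $G$-module of regular functions on an orbit can vary along a sheet. In \cite{Losev}, Losev partitioned $\lieg$ into birational sheets, showed that this module is constant on each of them, and conjectured that it tells them apart. For $G$ with simply-connected derived subgroup, birational sheets of conjugacy classes were constructed in \cite{AF}.

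An orbit is spherical if a Borel subgroup $B$ has a dense orbit in it. The main theorem of \cite{AC} says that, for spherical conjugacy classes $\orb_1$, $\orb_2$ lying in birational sheets $S_1$, $S_2$, the $G$-modules $\C[\orb_1]$ and $\C[\orb_2]$ are isomorphic if and only if $S_2=zS_1$ for a central element $z$. It is proved there by running through the spherical classes of each simple group, deciding which inductions are birational, and inspecting the weight monoids tabulated in \cite{Costantini}.

In this paper we prove the theorem for all groups at once, by finding in each spherical birational sheet a class which can be reconstructed from the weights. Write a point of the dense $B$-orbit of a spherical class as $nv$, with $n$ in the normalizer of a maximal torus and $v\in B$ unipotent. We show that, once the Bruhat cell is fixed, the class is determined up to the centre by a few scalars: the values of certain simple roots on $n^2$, and the squares of the simple root coordinates of $v$. The weight lattice prescribes a standard value for each scalar. Every non-standard value produces an extra $B$-stable divisor in the class, so for a general class in a birational sheet the number of such values is at most the number of moduli of the sheet. Hence the sheet contains a class for which all the values are standard.

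We use no result of \cite{AC}. From the theory of birational sheets we need only the three general facts stated in \S\ref{s_sheets}, none of which concerns spherical classes or $G$-module structures.

Several ingredients have precedents. The normal form of \S\ref{ss_slice} is known from \cite{CCC,Carnovale,Costantini,Lu}, and we include a quick proof. The slice it provides, together with its closedness, appears in the work of Carnovale and Esposito \cite{CE2}, who compute it type by type. The elements of the centralizer found in \S\ref{ss_param} are modelled on the generators of quantum symmetric pairs \cite{Letzter,RV}, and the recursion recovering $v$ is a classical counterpart of the one for the quasi K-matrix \cite{BW,BalKolb}. Counting divisors by means of minimal parabolic subgroups is a standard method, see \cite{Luna}.

\section{Definitions and notations}

Throughout, $G$ is connected reductive over $\C$ with simply-connected derived subgroup, so that centralizers of semisimple elements are connected. For an algebraic group $K$, the symbols $K^\circ$, $K'$, $Z(K)$ and $X(K)$ stand for its identity component, derived subgroup, centre and character group. Lie algebras are denoted by the corresponding gothic letters. Conjugation and the adjoint action are both written with a dot, $K_x$ is the stabilizer of $x$ in $K$, and $\orb_x=G\cdot x$. For a closed subgroup $K\leq G$ and a $K$-module $E$ we put $\ind_K^GE=(\C[G]\otimes E)^K$.

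Fix a Borel subgroup $B=TU$, with root system $\Phi$, simple roots $\Delta$ and Weyl group $W$. For $\Theta\subseteq\Delta$, let $P_\Theta\geq B$ be the associated parabolic subgroup and $w_\Theta$ the longest element of $\langle s_\alpha\mid\alpha\in\Theta\rangle$. We set $w_0=w_\Delta$ and $\alpha^*=-w_0\alpha$. The fixed points of $w\in W$ in $T$ and $\mathfrak t$ are $T^w$ and $\mathfrak t^w$. For a conjugacy class $\orb$, we let $w_\orb$ be the element $w\in W$ for which $\orb\cap BwB$ is dense in $\orb$.

Let $\orb$ be a conjugacy class or an adjoint orbit. We denote by $\Lambda(\orb)$ the monoid of highest weights of $\C[\orb]$, and by $\Xi(\orb)$ the \emph{weight lattice} $\Z\Lambda(\orb)$. Since $\orb$ is quasi-affine, $\Xi(\orb)$ is the group of weights of the $B$-eigenvectors in $\C(\orb)$, and $\orb$ is spherical if and only if $\C[\orb]$ is multiplicity-free. If $B\cdot x$ is open in $\orb$, then $\Xi(\orb)$ consists of the characters of $B$ which are trivial on $B_x$. The union of the spherical conjugacy classes is $G_{sph}$.

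\section{Jordan classes and birational sheets}\label{s_sheets}

Let $K$ be a connected reductive group, $Q=MU_Q$ a Levi decomposition of a parabolic subgroup, and $\orb^M$ a unipotent class of $M$. The image of the map
\[
\gamma\colon K\times^Q\overline{\orb^M}U_Q\to K,\qquad g*x\mapsto gxg^{-1}
\]
is the closure of a single class $\Ind_M^K\orb^M$. The preimage $\widetilde\orb$ of this class is one $K$-orbit, and is a finite cover of it \cite{LS}. The induction is \emph{birational} if this cover has degree one. A unipotent class of $K$ is \emph{birationally rigid} if it is not birationally induced from any proper Levi subgroup.

A \emph{decomposition datum} of $G$ is a triple $\tau=(M,Z(M)^\circ s,\orb^M)$, where $s$ is semisimple, $M=C_G(s)$ and $\orb^M$ is a unipotent class of $M$. For $t\in Z(M)^\circ s$ the group $M$ is a Levi subgroup of $C_G(t)$, and we put
\[
\orb(\tau,t)=G\cdot\bigl(t\Ind_M^{C_G(t)}\orb^M\bigr).
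\]
The \emph{Jordan class} $J(\tau)$ is the union of the classes $\orb(\tau,t)$ with $C_G(t)=M$. It is irreducible and locally closed. We write $\overline{J(\tau)}^{reg}$ for the union of the classes in $\overline{J(\tau)}$ having the same dimension as those in $J(\tau)$.

\begin{defn}
Let $\overline{J(\tau)}^{bir}\supseteq J(\tau)$ be the union of those $\orb(\tau,t)$ for which the induction from $M$ to $C_G(t)$ is birational. Let $\mathscr{BB}(G)$ be the set of data $\tau$ with $\orb^M$ birationally rigid in $M$. The \emph{birational sheets} of $G$ are the sets $\overline{J(\tau)}^{bir}$ with $\tau\in\mathscr{BB}(G)$.
\end{defn}

It is clear from the definition that a central translate of a birational sheet is a birational sheet. We shall use the following results.
\begin{enumerate}[label=(\Alph*)]
\item\label{f_reg} The set $\overline{J(\tau)}^{reg}$ is the union of the classes $\orb(\tau,t)$ for $t\in Z(M)^\circ s$, see \cite[Proposition 4.8]{CE1}.
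\item\label{f_part} The birational sheets partition $G$, see \cite[Theorem 5.1]{AF}.
\item\label{f_h2} A birationally rigid nilpotent orbit, or equivalently unipotent class, $\orb$ satisfies $H^2(\orb,\C)=0$, see \cite[Proposition 3.7.1]{MBM} or \cite[Corollary 7.6.1]{LMM}. This goes back to \cite{Namikawa,Fu} and, without case analysis, to \cite[\S 4]{Losev}.
\end{enumerate}

\begin{lem}\label{l_char}
Let $\tau=(M,Z(M)^\circ s,\orb^M)\in\mathscr{BB}(G)$ and $x\in J(\tau)$. Then $\rk X(C_G(x))\leq\dim Z(M)$.
\end{lem}
\begin{proof}
The group $C_G(x)$ is conjugate to $C_M(u)=Z(M)^\circ C_{M'}(u)$, with $u\in\orb^M$. Since $M'$ is semisimple, the first Chern class embeds $X(C_{M'}(u))\otimes\C$ into $H^2(\orb^M,\C)$. So $X(C_{M'}(u))$ is finite by \ref{f_h2}.
\end{proof}

\section{Regular functions along a birational sheet}

The next formula is essentially known, compare \cite{BK79}, \cite{McGovern} and \cite[Remark 4.11]{Losev}. We recall the argument, keeping the notation of the first paragraph of \S\ref{s_sheets}.

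\begin{prop}\label{p_ind}
We have $\C[\widetilde\orb]\simeq_K\ind_M^K\C[\orb^M]$.
\end{prop}
\begin{proof}
We pass to Lie algebras through the exponential map. The normalization $Y$ of $\overline{\orb^M}$ satisfies $\C[Y]=\C[\orb^M]$ and has rational Gorenstein singularities \cite{Hinich,Panyushev}. The symplectic volume form trivializes its canonical sheaf $M$-equivariantly. As $\mathfrak u_Q\simeq(\mathfrak k/\mathfrak q)^*$, the variety $\mathcal Y=K\times^Q(Y\times\mathfrak u_Q)$ has rational singularities and trivial canonical sheaf. It is proper and generically finite over the closure of the induced orbit, so the higher cohomology of its structure sheaf vanishes by the Grauert--Riemenschneider theorem. Moreover $\C[\mathcal Y]=\C[\widetilde\orb]$, because the boundary of a nilpotent orbit has codimension at least two.

Thus $\C[\widetilde\orb]$ is the Euler characteristic of the homogeneous bundle on $K/Q$ with fibre $F=\C[Y\times\mathfrak u_Q]$. By \cite{Bott}, a simple $K$-module $E$ occurs in $H^i(K/Q,F)$ with multiplicity $\dim H^i(\mathfrak u_Q,E^*\otimes F)^M$. Its multiplicity in $\C[\widetilde\orb]$ is therefore
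\[
\sum_i(-1)^i\dim\bigl(\textstyle\bigwedge^i\mathfrak u_Q^*\otimes S(\mathfrak u_Q^*)\otimes\C[Y]\otimes E^*\bigr)^M=\dim(\C[Y]\otimes E^*)^M .
\]
The terms are finite because the action of $Z(M)^\circ$ bounds the degree in $S(\mathfrak u_Q^*)$, and the equality follows from the Koszul complex. We conclude by Frobenius reciprocity.
\end{proof}

\begin{cor}\label{c_bir}
Let $\tau=(M,Z(M)^\circ s,\orb^M)$ be a decomposition datum.
\begin{enumerate}
\item Every class $\orb\subseteq\overline{J(\tau)}^{bir}$ satisfies $\C[\orb]\simeq_G\ind_M^G\C[\orb^M]$.
\item Suppose that the classes in $J(\tau)$ are spherical, with weight lattice $\Xi$. If $\orb\subseteq\overline{J(\tau)}^{reg}$ and $\Xi(\orb)=\Xi$, then $\orb\subseteq\overline{J(\tau)}^{bir}$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\orb=\orb(\tau,t)$ and $K=C_G(t)$. Then $\widehat\orb=G\times^K\widetilde\orb$ is a finite cover of $\orb\simeq G\times^K\Ind_M^K\orb^M$, of degree one exactly when the induction is birational. By Proposition \ref{p_ind} and induction in stages, $\C[\widehat\orb]\simeq_G\ind_M^G\C[\orb^M]$. This proves (i).

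In (ii), the class $\orb$ has the above form by \ref{f_reg}, and $\C[\widehat\orb]$ is multiplicity-free with highest weights in $\Xi(\orb)$. So for each highest weight vector $\phi\in\C[\widehat\orb]$ there are highest weight vectors $\phi_1,\phi_2\in\C[\orb]$ such that $\phi\phi_2$ and $\phi_1$ have the same weight, hence are proportional. It follows that $\C[\widehat\orb]\subseteq\C(\orb)$. As $\widehat\orb$ is quasi-affine, the cover has degree one.
\end{proof}

\section{Spherical birational sheets}

By Corollary \ref{c_bir}, all classes in a birational sheet have the same weight lattice, and if one of them is spherical then all are. In this case we call the birational sheet \emph{spherical}. The following is the main theorem of \cite{AC}, with the further condition (b).

\begin{thm}\label{t_main}
Let $G$ be a complex connected reductive algebraic group with $G'$ simply-connected. Then $G_{sph}$ is the disjoint union of the spherical birational sheets. Let $\orb_1$, $\orb_2$ be conjugacy classes, with $\orb_1$ spherical, and let $S_1$, $S_2$ be the birational sheets containing them. The following are equivalent:
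\begin{enumerate}[label=\textup{(\alph*)}]
\item $\C[\orb_1]\simeq_G\C[\orb_2]$;
\item $\orb_2$ is spherical and $\Xi(\orb_1)=\Xi(\orb_2)$;
\item $S_2=zS_1$ for some $z\in Z(G)$.
\end{enumerate}
\end{thm}

The first assertion now follows from \ref{f_part}. Since $z\orb\simeq\orb$ as $G$-varieties for $z\in Z(G)$, Corollary \ref{c_bir} shows that (c) implies (a), and clearly (a) implies (b). It remains to prove that (b) implies (c). The classes of $G$ are the $Z(G)^\circ$-translates of those of $G'$, and its birational sheets are the sets $Z(G)^\circ S$, with $S$ a birational sheet of $G'$. So for the rest of this section we assume that $G$ is \emph{semisimple}.

\subsection{A slice in the Bruhat cell}\label{ss_slice}

Let $\orb$ be a spherical class, $w=w_\orb$ and $\Theta=\{\alpha\in\Delta\mid w\alpha=\alpha\}$.

\begin{lem}\label{l_w}
We have $w=w_\Theta w_0$, $w^2=1$ and $\Theta^*=\Theta$. In particular $w\alpha\in-\alpha^*+\Z\Theta$ for all $\alpha\in\Delta$.
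\end{lem}
\begin{proof}
Let $\eta$ be a highest weight vector of weight $\lambda$ in a simple $G$-module, and let $\phi(g)$ be the coordinate of $g\eta$ in the weight space of weight $w\lambda$. For $g\in BwB$ and $b\in B$ we have $\phi(g)\neq0$ and $\phi(b^{-1}gb)=(\lambda-w\lambda)(b)\phi(g)$. So $\phi|_\orb$ is a $B$-eigenvector, and $\lambda-w\lambda$ is dominant for every dominant $\lambda$. Hence, for $\alpha\in\Delta$, the difference $\alpha^\vee-w^{-1}\alpha^\vee$ is a non-negative combination of simple coroots. This forces $\alpha\in\Theta$ or $w^{-1}\alpha<0$. It follows that $w^{-1}w_\Theta$ makes every simple root negative, so it equals $w_0$. As $w$ fixes $\Theta$, it commutes with $w_\Theta$, and the other assertions follow.
\end{proof}

Write $P=P_\Theta=LN$, with $L\geq T$ a Levi factor and $N$ the unipotent radical, and put $Z=Z(L)$. The roots in $\Delta\setminus\Theta$ identify $Z/Z(G)$ with $(\C^\times)^{\Delta\setminus\Theta}$, and
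\begin{equation}\label{e_torus}
\alpha(w(t))=\alpha^*(t)^{-1}\qquad(t\in Z,\ \alpha\in\Delta).
\end{equation}
The number $r$ of $*$-orbits in $\Delta\setminus\Theta$ equals $\rk(1-w)$. Put $d=\dim N+r$. Choose a set $I$ of representatives for the $*$-orbits of size two in $\Delta\setminus\Theta$, and let
\[
A=\{t\in Z\mid\alpha(t)=1\text{ for all }\alpha\in\Delta\setminus I\}.
\]
Since $w$ fixes $\Theta$, it has a representative $\dot w$ which centralizes $L'$. All choices in \S\S\ref{ss_slice}--\ref{ss_param} are made once for each $w$. When we write $x=nv\in\dot wAN$, it is understood that $n\in\dot wA$ and $v\in N$.

\begin{lem}\label{l_slice}
\begin{enumerate}
\item Every $B$-orbit in $\orb\cap BwB$ meets $\dot wAN$.
\item If $x\in\dot wAN$, then $B_x\leq T^w(U\cap L)$, so $\dim B\cdot x\geq d$.
\item If moreover $B\cdot x$ is open in $\orb_x$, then $L'(T^w)^\circ$ centralizes $x$. Hence $B_x=T_x(U\cap L)$ with $(T^w)^\circ\leq T_x\leq T^w$, and $\dim\orb_x=d$.
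\end{enumerate}
\end{lem}
\begin{proof}
(i) As $\dot w$ conjugates $N$ to its opposite, $PwP=N\dot wLN$ is isomorphic to $N\times L\times N$, and $BwB=N\dot w(B\cap L)N$ is closed in it. By density, $\orb\cap PwP=\orb\cap BwB$. The projection of this set to $L$ is stable under conjugation by $L'$ and contained in $B\cap L$, so it is contained in $Z$. Conjugation by $N$ now brings any of its points into $\dot wZN$. A further conjugation by $t^{-1}$, with $t\in Z$, multiplies the $Z$-component by $w(t)^{-1}t$, on which $\alpha$ takes the value $\alpha(t)\alpha^*(t)$. A suitable $t$ therefore moves this component into $A$.

(ii) Let $x=nv$ commute with $ul$, where $u\in N$ and $l\in B\cap L$. Then $un(n^{-1}ln)v=nl(l^{-1}vul)$. Comparing components gives $u=1$ and $n^{-1}ln=l$, so $l\in T^w(U\cap L)$.

(iii) Let $\lieh=\Lie C_G(x)$. Since $\lieh+\mathfrak b=\lieg$, we have $\lieh^\perp\cap\mathfrak n=0$ for the Killing form. If $y\in\mathfrak l'+\mathfrak t^w$, then $n$ fixes $y$, so $x^{-1}\cdot y-y=v^{-1}\cdot y-y$ lies in $\lieh^\perp\cap\mathfrak n$. Hence $y\in\lieh$.
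\end{proof}

We define the closed subset
\[
\Sigma=\{x\in\dot wAN\mid\dim\orb_x\leq d\}
\]
of $G$. By Lemma \ref{l_slice}, it consists of the points of $\dot wAN$ whose $B$-orbit is open in their conjugacy class, and it meets every spherical class $\orb$ with $w_\orb=w$. For $x\in\Sigma$ the lemma also gives
\begin{equation}\label{e_lattice}
\orb_x\cap BwB=B\cdot x,\qquad \Xi(\orb_x)=\{\mu\in X(T)\mid\mu(T_x)=1\}.
\end{equation}
In particular $\Xi(\orb_x)$ has rank $r$ and spans the $(-1)$-eigenspace of the involution $w$. Thus \emph{the weight lattice of a spherical class $\orb$ determines $w_\orb$}.

\subsection{Parameters of a spherical class}\label{ss_param}

Grade $\lieg=\bigoplus_k\lieg(k)$ by giving degree $0$ to $\Theta$ and degree $1$ to $\Delta\setminus\Theta$. By Lemma \ref{l_w}, the elements of $\dot wA$ exchange $\lieg(k)$ and $\lieg(-k)$. Let
\[
R=\{\alpha\in\Delta\mid w\alpha=-\alpha\}.
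\]
The roots in $R$ are fixed by $*$, so $R\cap I=\varnothing$. For $\alpha\in R$ choose an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ with $e_\alpha\in\lieg_\alpha$ and $f_\alpha\in\lieg_{-\alpha}$, scaled so that $\dot w\cdot f_\alpha=-e_\alpha$. Then $n\cdot f_\alpha=-e_\alpha$ for all $n\in\dot wA$.

Let $x=nv\in\Sigma$, and write $v=\exp(v_1+v_2+\cdots)$ with $v_k\in\lieg(k)$. The group $L'(T^w)^\circ$ centralizes $x$ and $n$, so it fixes $v_1$. Now $\lieg(1)$ is the direct sum of simple $L$-modules with lowest weights $\alpha\in\Delta\setminus\Theta$. Such a summand has non-zero fixed vectors only if it equals $\lieg_\alpha$ and $\alpha\in R$. Therefore
\[
v_1=\sum_{\alpha\in R}c_\alpha e_\alpha\qquad(c_\alpha\in\C).
\]

\begin{lem}\label{l_rec}
Let $x=nv\in\Sigma$ and $\lieh=\Lie C_G(x)$.
\begin{enumerate}
\item For all $y\in\lieg(-1)$, the element $\hat y=y-\frac12[v_1,y]+n\cdot y$ lies in $\lieh$.
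\item The map $x\mapsto(n,v_1)$ is a closed embedding of $\Sigma$ into $\dot wA\times\lieg(1)$.
\item If $\alpha\in I$ satisfies $w\alpha=-\alpha^*$ and $\alpha+\alpha^*\notin\Phi$, then $\alpha(n^2)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $\lieh+\mathfrak p=\lieg$, there is an element $\hat y=y+y_0+y_1+\cdots$ of $\lieh$ with $y_k\in\lieg(k)$. After subtracting an element of $\mathfrak l'+\mathfrak t^w\subseteq\lieh$, we may assume $n\cdot y_0=-y_0$. The condition $\hat y\in\lieh$ reads
\begin{equation}\label{e_fix}
v\cdot\hat y=n^{-1}\cdot\hat y.
\end{equation}
In degrees below $-1$ it gives $y_k=0$ for $k\geq2$. In degree $-1$ it gives $y_1=n\cdot y$, and in degree $0$ it gives $y_0+[v_1,y]=-y_0$.

(ii) Let $k\geq2$. By (i), the component of \eqref{e_fix} in degree $k-1$ expresses $[v_k,y]$ by a formula which is independent of $x$, linear in $y$ and regular in $n,v_1,\dots,v_{k-1}$. The bracket map $\lieg(k)\to\Hom(\lieg(-1),\lieg(k-1))$ is injective. Indeed, an element of its kernel commutes with $\lieg(-k)$, because $\lieg(-1)$ generates the negative part of $\lieg$. It is then orthogonal to $\lieg(-k)$, as one sees by pairing brackets with the grading element, and so it is zero. Applying linear left inverses of these maps, we obtain recursively a morphism $\dot wA\times\lieg(1)\to N$ which sends $(n,v_1)$ to $v$ for every $x\in\Sigma$. So $\Sigma$ is a closed subset of the graph of this morphism.

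(iii) Take $0\neq y\in\lieg_{-\alpha}$. Then $[v_1,y]=0$, and \eqref{e_fix} in degree $1$ becomes $n\cdot y+[v_2,y]=n^{-1}\cdot y$. The vectors $n^{\pm1}\cdot y$ lie in $\lieg_{\alpha^*}$, while $[v_2,y]$ has no component there. Hence $n^2$ fixes $y$.
\end{proof}

\begin{defn}
The \emph{parameters} of $x=nv\in\Sigma$ are $p_\alpha(x)=c_\alpha^2$ for $\alpha\in R$, and $p_\alpha(x)=\alpha(n^2)$ for $\alpha\in I$. They define a morphism $p$ from $\Sigma$ to $\mathcal P=\C^R\times(\C^\times)^I$.
\end{defn}

\begin{prop}\label{p_param}
The morphism $p$ is finite. For $x,x'\in\Sigma$ the following hold.
\begin{enumerate}
\item If $p(x)=p(x')$, then $\orb_{x'}=z\orb_x$ for some $z\in Z(G)$.
\item $T_x=\{t\in T^w\mid\alpha(t)=1\text{ for all }\alpha\in R\text{ with }p_\alpha(x)\neq0\}$. In particular, every $\alpha\in R$ with $p_\alpha(x)\neq0$ lies in $\Xi(\orb_x)$.
\end{enumerate}
\end{prop}
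\begin{proof}
If $n=\dot wa$ with $a\in A$, then \eqref{e_torus} gives $\alpha(n^2)=\alpha(\dot w^2)\alpha(a)$ for $\alpha\in I$. So $n\mapsto(\alpha(n^2))_{\alpha\in I}$ identifies $\dot wA/Z(G)$ with $(\C^\times)^I$, and $p$ is finite by Lemma \ref{l_rec}(ii).

(i) With the obvious notation, $n'\in Z(G)n$ and $c'_\alpha=\epsilon_\alpha c_\alpha$ with $\epsilon_\alpha=\pm1$. Choose $t\in Z$ with $\alpha(t)=\epsilon_\alpha$ for $\alpha\in R$, and $\alpha(t)=1$ for the other simple roots. By \eqref{e_torus} we have $tnt^{-1}\in Z(G)n$. So for some $z\in Z(G)$ the point $ztxt^{-1}\in\Sigma$ has the same image as $x'$ under the embedding of Lemma \ref{l_rec}(ii).

(ii) For $t\in T^w$, the point $txt^{-1}=n(tvt^{-1})$ lies in $\Sigma$. By the same lemma, it equals $x$ if and only if $t$ fixes $v_1$.
\end{proof}

\subsection{Counting divisors}

To a lattice $\Xi\subseteq X(T)$ we attach the \emph{standard point} $q=q(\Xi)\in\mathcal P$, defined by
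\[
q_\alpha=4\quad(\alpha\in R\cap\Xi),\qquad q_\alpha=0\quad(\alpha\in R\setminus\Xi),\qquad q_\alpha=1\quad(\alpha\in I).
\]
For example, for the non-central classes of $\mathrm{SL}_2(\C)$ the only parameter is the square of the trace, and its standard value is taken on the regular unipotent class and on its negative.

\begin{prop}\label{p_count}
Let $x\in\Sigma$, $H=C_G(x)$, $\Xi=\Xi(\orb_x)$ and $q=q(\Xi)$. Then $p(x)$ and $q$ differ in at most $\rk X(H)$ coordinates.
\end{prop}
\begin{proof}
Let $m$ be the number of $B$-orbits of codimension one in $\orb_x$. Their closures span a group of divisors of rank $m$, which maps to $\Pic(\orb_x)$. The latter is isomorphic to $X(H)$, as $G$ is semisimple and simply-connected \cite{KKV}. The kernel consists of divisors of $B$-eigenvectors in $\C(\orb_x)$, so its rank is at most $\rk\Xi=r$. Thus
\begin{equation}\label{e_upper}
m\leq r+\rk X(H).
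\end{equation}

For a lower bound, let $\alpha\in\Delta\setminus\Theta$, $P_\alpha=P_{\{\alpha\}}$ and $H_\alpha=H\cap P_\alpha$. The $B$-orbits in the open subset $P_\alpha\cdot x$ of $\orb_x$ correspond to the $H_\alpha$-orbits in $P_\alpha/B\simeq\mathbb P^1$, with the same codimensions. So all of them except $B\cdot x$ have codimension one. We claim that at least one of these lies in $Bw_\alpha B$, where
\[
w_\alpha=s_\alpha ws_\alpha\quad(\alpha\notin R),\qquad w_\alpha=s_\alpha w\quad(\alpha\in R),
\]
and that two of them do if $\alpha\in R$ and $p_\alpha(x)\neq q_\alpha$.

If $\alpha\notin R$, then $v$ lies in the unipotent radical of $P_\alpha$, so $\dot s_\alpha\cdot x\in Bw_\alpha B$ for a representative $\dot s_\alpha$ of $s_\alpha$. Moreover $w_\alpha\neq w$, because $w\alpha\neq\pm\alpha$. This proves the claim in this case.

If $\alpha\in R$, then $P_\alpha wP_\alpha=BwB\cup Bw_\alpha B$, so by \eqref{e_lattice} all non-open $B$-orbits in $P_\alpha\cdot x$ lie in $Bw_\alpha B$. We have $H_\alpha=H_\alpha^\circ B_x$, because the open orbit of $H_\alpha$ in $\mathbb P^1$ is irreducible. The group $B_x=T_x(U\cap L)$ acts on $\mathbb P^1$ through the character $\alpha|_{T_x}$, which has finite order and is trivial if $\alpha\in\Xi$. By Lemma \ref{l_rec}(i), the Lie algebra of $H_\alpha$ is spanned by that of $B_x$ and by
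\[
\hat f_\alpha=f_\alpha-\tfrac12c_\alpha h_\alpha-e_\alpha,
\]
an element of $\mathfrak{sl}_2$ of determinant $1-c_\alpha^2/4$. So $H_\alpha^\circ$ fixes exactly one point of $\mathbb P^1$ if $c_\alpha^2=4$, and exactly two otherwise. In either case $H_\alpha$ has a finite orbit. If $p_\alpha(x)\neq q_\alpha$, then $\alpha\in\Xi$ by Proposition \ref{p_param}(ii), and hence $c_\alpha^2\neq4$. Then $H_\alpha$ fixes two points, and the claim is proved.

It remains to compare the cells. The element $w_\alpha w$ is $s_\alpha s_{w\alpha}$ or $s_\alpha$, so in both cases the image of $1-w_\alpha w$ is the span of $\alpha$ and $w\alpha$. Suppose that $w_\alpha=w_\beta$ with $\beta\neq\alpha$ in $\Delta\setminus\Theta$. Then $\beta$ lies in this span, and reducing modulo $\Theta$ we find $\beta=\alpha^*=-w\alpha$. We may assume $\alpha\in I$. The equality $w_\alpha=w_\beta$ now says that $s_\alpha$ and $s_{\alpha^*}$ commute, so $\alpha+\alpha^*\notin\Phi$. By Lemma \ref{l_rec}(iii) we get $p_\alpha(x)=1=q_\alpha$.

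Therefore the $r$ orbits of $*$ in $\Delta\setminus\Theta$ contribute to $m$ through disjoint sets of Bruhat cells. Each contributes at least one, and at least two if it contains a root $\alpha\in R\cup I$ with $p_\alpha(x)\neq q_\alpha$. Comparison with \eqref{e_upper} finishes the proof.
\end{proof}

\subsection{The standard class of a birational sheet}

\begin{prop}\label{p_standard}
Let $S$ be a spherical birational sheet with weight lattice $\Xi$, and let $\Sigma$ be the slice attached to the involution determined by $\Xi$. Then there is $x\in S\cap\Sigma$ with $p(x)=q(\Xi)$.
\end{prop}
\begin{proof}
Write $S=\overline{J}^{bir}$, where $J=J(\tau)$ and $\tau=(M,Z(M)^\circ s,\orb^M)\in\mathscr{BB}(G)$. Put $k=\dim Z(M)$ and $q=q(\Xi)$, and let $Y\subseteq\Sigma$ be the closure of $J\cap\Sigma$. Every class in $J$ meets $\Sigma$, and the image of $J$ under the quotient map $G\to T/W$ has dimension $k$. So $\dim Y\geq k$. As $p$ is finite, $p(Y)$ is closed and has dimension at least $k$.

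On the other hand, by Proposition \ref{p_count} and Lemma \ref{l_char}, the set $p(J\cap\Sigma)$ is contained in the union of the closed subvarieties
\[
\mathcal P_F=\{\xi\in\mathcal P\mid\xi_\alpha=q_\alpha\text{ for all }\alpha\notin F\},\qquad F\subseteq R\cup I,\quad|F|\leq k.
\]
Hence so is $p(Y)$. Each $\mathcal P_F$ is irreducible of dimension at most $k$, so $p(Y)$ contains one of them. In particular $q=p(x)$ for some $x\in Y$.

We check that $x\in S$. The class $\orb_x$ lies in $\overline J$ and has dimension $d$, like the classes in $J$, so it lies in $\overline J^{reg}$. By Proposition \ref{p_param}(ii),
\[
T_x=\{t\in T^w\mid\alpha(t)=1\text{ for all }\alpha\in R\cap\Xi\}.
\]
Let $x'\in J\cap\Sigma$. Then $T_{x'}\leq T_x$, because $\Xi$ is trivial on $T_{x'}$. Also $T_x\leq T_{x'}$, because by the same proposition $T_{x'}$ is cut out in $T^w$ by a subset of $R\cap\Xi$. Thus $\Xi(\orb_x)=\Xi$ by \eqref{e_lattice}, and $\orb_x\subseteq S$ by Corollary \ref{c_bir}(ii).
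\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t_main}]
Assume (b). Then $S_1$ and $S_2$ have the same weight lattice, hence the same slice $\Sigma$ and the same standard point $q$. Proposition \ref{p_standard} gives $x_i\in S_i\cap\Sigma$ with $p(x_1)=q=p(x_2)$. By Proposition \ref{p_param}(i), we have $\orb_{x_2}=z\orb_{x_1}$ for some $z\in Z(G)$. So the birational sheets $S_2$ and $zS_1$ meet, and they coincide by \ref{f_part}.
\end{proof}

\section{Remarks on the Lie algebra case}

Let $M$ be a Levi subgroup of $G$ and $\Orb^M$ a birationally rigid nilpotent orbit in $\mathfrak m$. The corresponding birational sheet of $\lieg$ is the union of the orbits $G\cdot(\xi+\Ind_M^{G_\xi}\Orb^M)$, over those $\xi$ in the centre of $\mathfrak m$ for which the induction is birational. These sets partition $\lieg$ by \cite[Theorem 4.4]{Losev}. We recover the spherical case of Losev's conjecture, first established in \cite{AC}.

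\begin{thm}
Two spherical adjoint orbits $\Orb_1$, $\Orb_2$ of a reductive Lie algebra $\lieg$ belong to the same birational sheet if and only if $\Lambda(\Orb_1)=\Lambda(\Orb_2)$.
\end{thm}
\begin{proof}
We may choose $G$ with $G'$ simply-connected. Let $(M_i,\Orb^{M_i})$ define the birational sheet of $\Orb_i$. As in Corollary \ref{c_bir}(i), we have $\C[\Orb_i]\simeq_G\ind_{M_i}^G\C[\Orb^{M_i}]$, which gives one implication. This is also the module attached to the birational sheet of $G$ with datum $\tau_i=(M_i,Z(M_i)^\circ,\exp\Orb^{M_i})$. If $\Lambda(\Orb_1)=\Lambda(\Orb_2)$, then Theorem \ref{t_main} gives $\overline{J(\tau_2)}^{bir}=z\overline{J(\tau_1)}^{bir}$ for some $z\in Z(G)$. The locally closed sets $J(\tau_2)$ and $zJ(\tau_1)$ then have the same closure, so they have a point in common. Its Jordan decomposition shows that the pairs $(M_1,\Orb^{M_1})$ and $(M_2,\Orb^{M_2})$ are conjugate.
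\end{proof}

\end{document}
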